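\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\fr}{frame}

\title{Point Visibility Graphs and Stretchability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{visibility graph} of a finite planar point set, two points are joined by an edge unless a third point of the set lies between them. Cardinal and Hoffmann proved that recognizing these graphs is complete for the existential theory of the reals.

We give a short proof of their theorem, by a direct reduction from the stretchability of simple pseudoline arrangements. Every pseudoline receives a long tail of extra vertices, and a frame keeps the tails out of each other's way. The pigeonhole principle then forces the pseudolines to be straight. The reduction involves no arithmetic gadgets and does not need to know the left-to-right order of all crossings.
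\end{abstract}

\section{Introduction}

Which patterns of visibility can occur among finitely many points in the plane? Say that two points of a finite set $P\subset\mathbb{R}^2$ \emph{see} each other if no point of $P$ lies strictly between them. The pairs that see each other are the edges of the \emph{point visibility graph} (PVG) of $P$, and $P$ is a \emph{realization} of this graph. The \emph{recognition} problem asks whether a given graph has a realization. Cardinal and Hoffmann~\cite{CH17} determined its complexity: it is complete for \ER, the class of problems that reduce in polynomial time to the existential theory of the reals.

\subsection{Our results}

We give a simpler proof of this theorem. From a simple arrangement of $n$ pseudolines we write down a graph with $O(n^3)$ vertices that is a PVG if and only if the arrangement is stretchable. The only result used without proof is the standard fact, due to Mn\"ev and Shor, that stretchability is \ER-hard.

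The obstacle to such a reduction is that a missing edge demands a point between its endpoints, but does not say which point. We get around it by counting. If the arrangement has $c$ crossings, we extend each pseudoline by a \emph{tail} of $c+1$ vertices. We make sure that each tail is straight, and that no point other than crossings and the tail's own vertices can lie between it and a crossing. A crossing that left the line of one of its tails would then need $c$ other crossings to hide it from that tail, and there are only $c-1$.

\subsection{Related work and Connections}

The recognition problem appears in the survey of Ghosh and Goswami~\cite{GG13}. Ghosh and Roy~\cite{GR15} expressed it in the existential theory of the reals, and Roy~\cite{R16} proved it NP-hard.

The proof of Cardinal and Hoffmann~\cite{CH17} encodes an arrangement of segments in a \emph{fan}, by drawing a ray from a common apex through every crossing. The resulting graph depends on the order of all crossings around the apex, which the combinatorial type of an arrangement does not determine. They therefore go back into Shor's reduction, position its addition and multiplication gadgets so that this order can be predicted, and remove accidental collinearities by an argument on algebraic independence. Hoffmann and Merckx~\cite{HM18} later proved that realizability of allowable sequences is \ER-hard. In dual form, this is stretchability with the order of all crossings prescribed, so it is a natural input for a fan. Its proof, however, again consists in adapting Shor's construction. In our reduction the need for this order does not arise.

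Several ingredients come from these earlier works. The way we read off the rays around a vertex from its neighborhood, in Section~\ref{sec:obs} and in the proof of Lemma~\ref{lem:force}, is that of Cardinal and Hoffmann; we include the arguments in full. A grid with two points of convergence and a hole for a gadget was used by Roy~\cite{R16}, who also forces long lines by counting blockers. Bose, Everett and Wismath~\cite{BEW03} reduced stretchability to the recognition of arrangement graphs, whose vertices are the crossings, as they are here. What we add is the staircase of tails, and a frame that confines the crossings to a corner \emph{without ordering them}.

\subsection{Outline of the paper}

Section~\ref{sec:frames} introduces frames, which impose a horizontal and a vertical order on some of the vertices of a graph. Section~\ref{sec:stretch} recalls the stretchability problem. The reduction is in Section~\ref{sec:main}.

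\subsection{Notation}

We write $[k]=\{1,\dots,k\}$. Once a realization is fixed, vertices are identified with their points. A \emph{blocker} of two vertices is a vertex on the open segment between them. A line is \emph{oblique} if it is neither horizontal nor vertical.

\section{Point visibility graphs preserving two orders}\label{sec:frames}

\subsection{Preliminary observations}\label{sec:obs}

Fix a realization and a vertex $p$. The \emph{rays of $p$} are the open rays from $p$ that contain a vertex. On each of them we speak of the first, second, \dots\ vertex, counting away from $p$. The first vertices are exactly the neighbors of $p$. Among the remaining vertices of a ray, the second sees the first, and no other does.

\begin{lemma}\label{lem:rays}
Suppose that the neighbors of $p$ induce a path on $d\geq 3$ vertices. Then the rays of $p$ appear in the order of this path within a closed half-plane. Vertices on two rays that are consecutive in this order see each other.
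\end{lemma}

\begin{proof}
The rays divide the plane into $d$ open sectors, none of which contains a vertex. If a sector has angle less than $\pi$, then all vertices on one of its sides see all vertices on the other. In particular, the two first vertices form an edge of the path. As $d\geq3$, at least $d-1$ sectors have angle less than $\pi$, and they give distinct edges. These are all the edges of the path, so the remaining sector has angle at least $\pi$.
\end{proof}

\subsection{Frames}

Let $H$ be a graph whose vertex set is the disjoint union of two sets $C$ and $T$. Put $c=|C|$ and $K=c+|T|+4$. We assume that the vertices of $T$ are pairs $(a,b)\in\{c+1,\dots,K-4\}^2$, with every value occurring once as a first entry and once as a second entry. The pair $(a,b)$ is meant to be the $a$-th vertex from the left and the $b$-th from the bottom. The vertices of $C$ carry no such label.

The graph $\fr(H)$, sketched in Figure~\ref{fig:frame}, consists of $H$, two \emph{apices} $p$ and $q$, and the \emph{border vertices}. These are the pairs $(a,b)\in[K]^2$ with
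\[
\max(a,b)=K, \qquad\text{or}\qquad \max(a,b)\geq K-3\ \text{ and }\ \min(a,b)>c .
\]
Border vertices and vertices of $T$ are called \emph{grid vertices}. \emph{Column $a$} is the sequence of grid vertices $(a,b)$ in order of increasing $b$, followed by $p$. \emph{Row $b$} is the sequence of grid vertices $(a,b)$ in order of increasing $a$, followed by $q$. Adjacency within $H$ is unchanged. Every other pair of vertices is adjacent, unless
\begin{itemize}
\item they are non-consecutive members of a row or of a column, or
\item one is an apex and the other belongs to $C$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\fill[black!10] (0,0) rectangle (3.1,3.4);
\draw[dashed] (0,0) rectangle (1.55,1.55);
\node at (1.3,0.25) {$C$};
\draw[gray] (0.1,0.54)--(4.25,2.2);
\draw[gray] (0.1,0.4)--(3.0,3.3);
\draw[gray] (0.58,0.2)--(2.2,4.25);
\foreach \x/\y in {0.333/0.633,0.833/0.833,1.033/1.333}{
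  \filldraw[fill=white] (\x,\y) circle (1.6pt);
  \fill[gray] (\x,5.3) circle (0.9pt);
  \fill[gray] (5.3,\y) circle (0.9pt);}
\foreach \x/\y in {1.9/3.5,2.0/3.75,2.1/4.0,2.2/4.25,2.4/2.7,2.6/2.9,2.8/3.1,3.0/3.3,3.5/1.9,3.75/2.0,4.0/2.1,4.25/2.2}{
  \fill (\x,\y) circle (1.4pt);
  \foreach \z in {4.7,4.9,5.1,5.3}{
    \fill[gray] (\x,\z) circle (0.9pt);
    \fill[gray] (\z,\y) circle (0.9pt);}}
\foreach \x in {4.7,4.9,5.1,5.3}{
  \foreach \y in {4.7,4.9,5.1,5.3}{\fill[gray] (\x,\y) circle (0.9pt);}}
\node at (3.95,1.75) {$T_1$};
\node at (2.85,2.7) {$T_2$};
\node at (1.75,4.0) {$T_3$};
\draw[->] (2.7,5.5)--(2.7,5.85) node[above] {$p$};
\draw[->] (5.5,3.0)--(5.85,3.0) node[right] {$q$};
\end{tikzpicture}
\caption{\label{fig:frame} Sketch of a frame (gray dots), with the apices at infinity. Inside is the graph of Section~\ref{sec:main} for three pseudolines. The shaded box contains the crossings and $T_2$, and no other vertex.}
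\end{figure}

The next lemma says that in any realization, blockers behave as if the labels were coordinates and $C$ lay in the lower left corner.

\begin{lemma}\label{lem:force}
For every realization of $\fr(H)$ there are maps $X,Y\colon C\cup T\to[K-4]$ such that:
\begin{enumerate}
\item[(i)] $(X(t),Y(t))=t$ for $t\in T$, and $X(v),Y(v)\leq c$ for $v\in C$;
\item[(ii)] if $w$ is a blocker of $u,v\in C\cup T$, then $w\in C\cup T$, the value $X(w)$ lies weakly between $X(u)$ and $X(v)$, and $Y(w)$ lies weakly between $Y(u)$ and $Y(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbors of $p$ induce the path $(1,K),\dots,(K,K),q$. By Lemma~\ref{lem:rays}, the rays $R_1,\dots,R_{K+1}$ of $p$ through these vertices appear in this order within a closed half-plane. The same holds for the rays of $q$ through $(K,1),\dots,(K,K),p$.

The ray $R_{K+1}$ contains only $q$. Indeed, a second vertex on it would be a neighbor of $q$ in the direction opposite to $p$, so by the order of the rays of $q$ it would be $(K,1)$. It would also see the vertex $(K,K)$ on $R_K$. But $(K,1)$ and $(K,K)$ are not adjacent. Hence every vertex $v$ other than the apices lies on a ray $R_{X(v)}$ with $X(v)\in[K]$.

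Let $B=C\cup\{(a,K-1): c<a\leq K\}$. The $K$ members of $B$ see all of $(1,K),\dots,(K,K)$ and do not see $p$. So they are the second vertices of $R_1,\dots,R_K$, in some order. A grid vertex $(a,b)$ with $b\leq K-2$ is therefore neither first nor second on its ray, and does not see the first vertex of that ray. Its only non-neighbor among $(1,K),\dots,(K,K)$ is $(a,K)$, so it lies on $R_a$.

For $a>c$, both $(a,K-2)$ and $(a,K-3)$ thus lie on $R_a$ beyond the second vertex, which can see at most one of them. Every member of $B$ other than $(a,K-1)$ sees both, so the second vertex of $R_a$ is $(a,K-1)$. This leaves the rays $R_1,\dots,R_c$ for $C$.

We have shown that $X$ maps every grid vertex to its first entry, and $C$ into $[c]$. By symmetry, the rays of $q$ define a map $Y$ that sends every grid vertex to its second entry, and $C$ into $[c]$. This gives~(i).

The rays $R_1,\dots,R_K$ span an angle less than $\pi$. So the segment between $u,v\in C\cup T$ avoids $p$ and meets only the rays from $R_{X(u)}$ to $R_{X(v)}$, and likewise for $q$ and $Y$. In particular, a blocker $w$ is not an apex and has $X(w),Y(w)\leq K-4$, so it is not a border vertex either. This gives~(ii).
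\end{proof}

Conversely, a frame fits around any realization that respects the labels.

\begin{lemma}\label{lem:build}
Suppose that $H$ has a realization with distinct $x$-coordinates $\xi_1<\dots<\xi_{K-4}$ and distinct $y$-coordinates $\eta_1<\dots<\eta_{K-4}$, in which every $(a,b)\in T$ lies at $(\xi_a,\eta_b)$. Then $\fr(H)$ is a PVG.
\end{lemma}

\begin{proof}
Translate the realization into the open positive quadrant. Extend the two increasing sequences by choosing $\eta_{K-3},\dots,\eta_K$ and then $\xi_{K-3},\dots,\xi_K$, one number at a time, and put each border vertex $(a,b)$ at $(\xi_a,\eta_b)$ as soon as both numbers are known. In each step, all but finitely many choices keep the new points off the oblique lines spanned by earlier points, and we make such a choice. The new points of one step lie on a common horizontal or vertical line, so no oblique line contains two of them. Consequently, every collinear triple that includes a border vertex is horizontal or vertical.

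Now apply the projective map $(x,y)\mapsto (x,y)/(1+x+y)$. It takes the quadrant onto the open triangle with corners $(0,0)$, $(0,1)$, $(1,0)$, and preserves collinearity and betweenness. Put $p$ at $(0,1)$ and $q$ at $(1,0)$, the limit points of upward and rightward half-lines, respectively. Two points of the triangle are collinear with $p$ exactly if they had the same $x$-coordinate, and with $q$ exactly if they had the same $y$-coordinate. No further vertex lies on the line through $p$ and $q$.

Visibility within $H$ has not changed. Every new collinear triple lies on the line of a row or of a column. Such a line carries the members of that row or column in their order. If its index is at most $c$, they are preceded by one vertex of $C$, and there are just two of them: a border vertex and an apex. Every vertex of $C$ precedes one row and one column in this way. So the new pairs that do not see each other are exactly those in the definition of $\fr(H)$.
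\end{proof}

\section{\texorpdfstring{\ER}{ER}-completeness and stretchability}\label{sec:stretch}

The \emph{existential theory of the reals} is the problem of deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution. The class \ER\ consists of the problems that have a polynomial-time many-one reduction to it.

A \emph{simple pseudoline arrangement} is a family of $n$ graphs of continuous functions $\mathbb{R}\to\mathbb{R}$, such that any two meet in exactly one point, where they cross, and no three have a point in common. We assume $n\geq3$ and number the pseudolines from bottom to top at the far right. For straight lines, this is the order of increasing slope. The crossing of pseudolines $i$ and $j$ is denoted by $v_{ij}=v_{ji}$. The \emph{description} of the arrangement lists, for each pseudoline, its crossings from left to right. The arrangement is \emph{stretchable} if some arrangement of straight lines has the same description.

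\begin{theorem}[Mn\"ev~\cite{M88}, Shor~\cite{S91}; see also~\cite{M14,S10}]\label{thm:mnev}
Given the description of a simple pseudoline arrangement, it is \ER-hard to decide whether the arrangement is stretchable.
\end{theorem}

A realization of a graph has no preferred direction, so we note that left and right can be recovered.

\begin{observation}\label{obs:orient}
Let $\A$ be a simple pseudoline arrangement. Suppose that its crossings are placed at distinct points, and that there are distinct lines $\ell_1,\dots,\ell_n$ such that each $\ell_i$ passes through the crossings of pseudoline $i$ in their order. Then $\A$ is stretchable.
\end{observation}

\begin{proof}
Let $u_i$ be a direction vector of $\ell_i$ that follows this order. For $i<j<k$, pseudoline $j$ runs between $i$ and $k$ both at the far left and at the far right, so it takes part in the first and in the last of their three crossings. These therefore occur in $\A$ in the order $v_{ij},v_{ik},v_{jk}$ or in the reverse order. For the new points, the identity
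\[
v_{jk}-v_{ij}=(v_{ik}-v_{ij})+(v_{jk}-v_{ik})
\]
then shows in both cases that $u_j$ is a positive combination of $u_i$ and $u_k$. The lines $\ell_1$ and $\ell_n$ cross, so after a linear map we have $u_1=(1,0)$ and $u_n=(1,1)$. The triples $(1,j,n)$ show that $u_2,\dots,u_{n-1}$ point to the right and have positive slope, and the triples $(1,j,k)$ show that the slopes increase. Hence the lines have the same description as $\A$.
\end{proof}

\section{\texorpdfstring{\ER}{ER}-completeness of PVG recognition}\label{sec:main}

Let $\A$ be a simple arrangement of $n\geq3$ pseudolines. Let $C$ be the set of its $c=\binom n2$ crossings, and put $m=c+1$. The \emph{tail} $T_i$ of pseudoline $i$ consists of the pairs
\[
t_{i,k}=\bigl(\,c+(n-i)m+k,\ \ c+(i-1)m+k\,\bigr),\qquad k\in[m],
\]
and $T=T_1\cup\dots\cup T_n$. The tails form a staircase, with $T_{i+1}$ above and to the left of $T_i$, as in Figure~\ref{fig:frame}. Let $L_i$ be the sequence of the crossings of pseudoline $i$ from left to right, followed by $t_{i,1},\dots,t_{i,m}$. We define $H_\A$ as the graph on $C\cup T$ in which two vertices are adjacent unless they are non-consecutive members of some $L_i$.

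\begin{theorem}[Cardinal and Hoffmann~\cite{CH17}]\label{thm:main}
Deciding whether a graph is a point visibility graph is \ER-complete.
\end{theorem}

\begin{proof}
A point $w$ lies strictly between $u$ and $v$ if and only if $\det(u-w,v-w)=0$ and $\langle u-w,v-w\rangle<0$. So a formula of polynomial size expresses that distinct points realize a given graph, and the problem is in \ER.

The graph $G=\fr(H_\A)$ has $O(n^3)$ vertices and can be computed in polynomial time from the description of $\A$. By Theorem~\ref{thm:mnev}, it remains to show that $G$ is a PVG if and only if $\A$ is stretchable.

\medskip
\emph{Suppose that $G$ is a PVG.} Fix a realization and take $X$ and $Y$ from Lemma~\ref{lem:force}. The vertices $t_{i,k}$ and $t_{i,k+2}$ have a blocker, and the condition on $X$ leaves $t_{i,k+1}$ as the only candidate. Hence each tail $T_i$ lies on a line $\ell_i$.

Let $v$ be a crossing of pseudoline $i$. A blocker $w$ of $v$ and a vertex of $T_i$ belongs to $C\cup T$ and satisfies
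\[
X(w)\leq c+(n-i+1)m \qquad\text{and}\qquad Y(w)\leq c+im .
\]
The first inequality excludes the tails $T_j$ with $j<i$, and the second those with $j>i$. So $w\in C\cup T_i$. Assume that $v\notin\ell_i$. Then the $c$ open segments from $v$ to its non-neighbors $t_{i,2},\dots,t_{i,m}$ are disjoint from each other and from $\ell_i$. Each of them contains a blocker, which must belong to $C\setminus\{v\}$. This set has only $c-1$ elements, a contradiction.

Thus all of $L_i$ lies on $\ell_i$. Consecutive members of $L_i$ see each other, so $\ell_i$ passes through them in their order. For $j\neq i$, the vertex $t_{j,1}$ sees all $m\geq3$ vertices of $T_i$, so it is not on $\ell_i$, and $\ell_j\neq\ell_i$. By Observation~\ref{obs:orient}, $\A$ is stretchable.

\medskip
\emph{Suppose that $\A$ is stretchable.} Take lines $\ell_1,\dots,\ell_n$ with the same description. After a vertical shear, their slopes satisfy $0<s_1<\dots<s_n$. Small perturbations preserve both properties, and create no new collinear triple of crossings. If three crossings lie on a line $\lambda$ that is not in the arrangement, translate slightly one of the lines through the first of them. That crossing leaves $\lambda$, while the other two stay where they are. Repeating this removes all such triples. After a slight rotation, the crossings also have distinct $x$-coordinates and distinct $y$-coordinates.

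Let $z_i$ be the point where $\ell_i$ meets the line $x+y=M$. As $M\to\infty$, the point $z_i/M$ tends to $(1,s_i)/(1+s_i)$. So for large $M$, every $z_i$ is above and to the right of all crossings, and $z_{i+1}$ is above and to the left of $z_i$. Choose $m$ points on each $\ell_i$, close enough to $z_i$ to keep these relations. Choose them one at a time, avoiding every line other than $\ell_i$ that is spanned by crossings or points chosen earlier. Name them $t_{i,1},\dots,t_{i,m}$ from left to right, which is also from bottom to top.

The only lines with three or more points are now the $\ell_i$, and $\ell_i$ carries exactly the sequence $L_i$. So we have a realization of $H_\A$. In it, each $(a,b)\in T$ is the $a$-th point from the left and the $b$-th from the bottom. By Lemma~\ref{lem:build}, $G$ is a PVG.
\end{proof}

\end{document}
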